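\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{ulemma}[utheorem]{Lemma}
\newtheorem{ucor}[utheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question}{Question}

\newcommand{\I}{\mathrm{I}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cm}{\mathsf{c}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fluctuating inequalities from a product rule]{Fluctuating inequalities for
totally nonnegative matrices: a product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gantmacher and Krein (1941) showed that the partial Laplace expansions of a totally
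nonnegative matrix $A$ along its first row fall alternately above and below $\det A$.
Fallat and Vishwakarma (2023) extended this to every row of $A$ and every column of
$\adj A$. We give a proof of their theorem in a few lines. Up to the factor $\det A$,
the quantities to be bounded are the entries of the matrix
$(A\Pi A^{-1}-\Pi)\Theta$, where $\Pi$ is a coordinate projection and $\Theta$ is a
diagonal matrix of alternating signs. This matrix obeys a product rule without minus
signs, so it need only be computed for one elementary bidiagonal factor. A change of
basis then yields the Karlin-type and generalized Laplace inequalities of
Fallat--Vishwakarma, the latter with a corrected hypothesis, as well as the Pl\"ucker
inequalities of Soskin--Vishwakarma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real matrix is \emph{totally nonnegative} (TN) if none of its minors is negative,
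and \emph{totally positive} (TP) if all of them are positive. Such matrices appear in
the theory of small oscillations, in approximation and probability, and in algebraic
combinatorics \cite{FJ,FZ,GK,K,Pi}. Their basic structural property, due to Whitney
\cite{W} and Loewner \cite{Lo}, is that a nonsingular TN matrix factors into diagonal
and elementary bidiagonal matrices with nonnegative entries.

The Laplace expansion of a TN matrix is an alternating sum of nonnegative terms, and
one can ask about the signs of its partial sums. Gantmacher--Krein \cite{GK} settled
this for the first row. The main theorem of Fallat--Vishwakarma \cite{FV}, which is
Theorem~\ref{A} below, settles it for each row of $A$ paired with each column of
$\adj A$. The same paper has two companion results, Theorems~\ref{B} and~\ref{C}, for
Karlin's identity and for part of the generalized Laplace expansion.

The proofs in \cite{FV} use several methods. For Theorem~\ref{A}, the diagonal case is
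an induction on the order of the matrix through Sylvester's identity. The off-diagonal
case comes from operations on index sets, or from Theorem~\ref{B}, which is proved by
following minors through a bidiagonal factorization in three cases. Theorem~\ref{C}
requires a long path count in a planar network. Soskin--Vishwakarma \cite{SV} later
unified such inequalities as partial sums of Pl\"ucker relations for weakly separated
sets. Their proof rests on the Temperley--Lieb immanants of Rhoades--Skandera
\cite{RS}. Vishwakarma \cite{V} has since given a recursive test for arbitrary
homogeneous quadratic inequalities in Pl\"ucker coordinates.

We treat all the inequalities of Theorem~\ref{A} with a given number of terms at once,
as the entries of one matrix $\Phi(A)$. This matrix satisfies
\[
\Phi(AB)=\Phi(A)+A\,\Phi(B)\,(\Theta A^{-1}\Theta),
\]
where $\Theta$ is diagonal with alternating signs. If $A$ is a bidiagonal factor, then
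$A$, $\Phi(A)$ and $\Theta A^{-1}\Theta$ are seen at a glance to have nonnegative
entries, and the theorem follows. The only outside input is the Loewner--Whitney
theorem, which also underlies the earlier approaches. No determinantal identity other
than Cramer's rule is used, and the diagonal and off-diagonal cases are not separated.

Induction over bidiagonal factors is not new in this setting. It is the method of
\cite{FV} for Theorem~\ref{B}, which is the closest earlier argument, and it also
drives \cite{V}. The product rule is the usual cocycle identity for conjugation, and
the checkerboard signs of $A^{-1}$ are classical \cite{GK}. A related phenomenon is the
positivity of the adjoint representation in Lusztig's canonical basis \cite{Lu}. Our
contribution is to recognize the inequalities as the entries of $\Phi(A)$, and to show
that those of \cite{SV} are in turn consequences of Theorem~\ref{A}.

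Section~\ref{S2} states the results and Section~\ref{S3} records the classical
background. Section~\ref{S4} establishes the product rule. Section~\ref{S5} opens with
the proof of Theorem~\ref{A} and then deduces the remaining inequalities.
Section~\ref{S6} draws two further consequences. The multiplicative inequalities
studied in \cite{FV} are a separate subject and are not treated here.

\section{Fluctuating inequalities: main results}\label{S2}

\begin{defn}[Notation]
We write $[m,n]:=\{k\in\mathbb{Z}:m\le k\le n\}$ and $[n]:=[1,n]$. Let $A=(a_{ij})$ be
an $n\times n$ matrix and let $S,T\subseteq[n]$.
\begin{itemize}
\item[(a)] $S^{\cm}:=[n]\setminus S$ and $-S:=\{-s:s\in S\}$. We write $S<T$ if $s<t$
for all $s\in S$ and $t\in T$; this holds whenever either set is empty.
\item[(b)] $A(S|T)$ is the submatrix on rows $S$ and columns $T$, and
$A_{jk}:=A(\{j\}^{\cm}|\{k\}^{\cm})$. The empty determinant is $1$.
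\item[(c)] $A\ge 0$ means that every entry of $A$ is nonnegative.
\end{itemize}
\end{defn}

Laplace's identity $A\adj A=(\det A)\I$ says that each row of the matrix
\[
A^*=(a^*_{ik}),\qquad a^*_{ik}:=(-1)^{i+k}a_{ik}\det A_{ik}-\delta_{ik}\det A,
\]
sums to zero, and that $\sum_{k}(-1)^{j+k}a_{ik}\det A_{jk}=0$ for $i\ne j$. The main
theorem gives the sign of every partial sum in these identities. The case $i=1$ of its
first part is the theorem of Gantmacher--Krein.

\begin{utheorem}[{Fallat--Vishwakarma \cite[Theorem A]{FV}}]\label{A}
Let $A=(a_{ij})$ be an $n\times n$ TN matrix and let $l\in[n]$.
\begin{itemize}
\item[(1)] For every $i\in[n]$,
\[
(-1)^{i+l}\sum_{k=1}^{l}a^*_{ik}\ \ge\ 0.
\]
\item[(2)] For all distinct $i,j\in[n]$,
\[
(-1)^{j+l}\sum_{k=1}^{l}(-1)^{j+k}a_{ik}\det A_{jk}\ \ge\ 0.
\]
\end{itemize}
\end{utheorem}

In the next result, the complete sum ($l=m$) vanishes by an identity of Karlin
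\cite{K}.

\begin{utheorem}[{Fallat--Vishwakarma \cite[Theorem B]{FV}}]\label{B}
Let $A$ be an $n\times n$ TN matrix. Let $S,T\subseteq[n]$ with $|S|=|T|+1$, let
$p\in S^{\cm}$, and write $T^{\cm}=\{v_1<\dots<v_m\}$. Then for every $l\in[m]$,
\[
\sum_{k=1}^{l}(-1)^{l+k}\det A\big(S\,\big|\,T\cup\{v_k\}\big)\,\det A_{p,v_k}\ \ge\ 0.
\]
\end{utheorem}

The third result concerns products of minors on complementary sets of columns.

\begin{utheorem}[{Fallat--Vishwakarma \cite[Theorem C]{FV}, corrected}]\label{C}
Let $A$ be an $n\times n$ TN matrix. Let $P,Q\subseteq[n]$ be nonempty, with $|P|=d$,
$|Q|=n-d$ and $P\setminus Q<Q\setminus P$. Put $J_{dk}:=[n-d,n]\setminus\{n-d+k\}$.
Then for every $l\in[0,d]$,
\begin{equation}\label{C-ineq}
\sum_{k=0}^{l}(-1)^{l+k}\det A\big(P\,\big|\,J_{dk}\big)\,
\det A\big(Q\,\big|\,J_{dk}^{\cm}\big)\ \ge\ 0.
\end{equation}
\end{utheorem}

\begin{remark}[The hypothesis of Theorem~\ref{C}]
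In place of $P\setminus Q<Q\setminus P$, the statement in \cite{FV} asks only for
splittings $P=P_1\sqcup P_2$ and $Q=Q_1\sqcup Q_2$ with $P_1<P_2$, $Q_1<Q_2$,
$Q_1\subseteq P_1$ and $P_2\subseteq Q_2$. This is not enough, even if all four parts
are nonempty. Take $n=6$ and
\[
P=\{1,3\}\sqcup\{4\},\qquad Q=\{1\}\sqcup\{2,4\},\qquad l=d=3.
\]
Expanding each $\det A(Q|J_{dk}^{\cm})$ along its last column shows that the sum in
\eqref{C-ineq} equals $-\det A(\{1,4\}|\{1,2\})\det A([1,4]|[3,6])$. This is negative
when $A$ is TP. Adding the requirement $P_1<Q_2$ repairs the statement, since it
implies our hypothesis.

Theorem~\ref{C} covers every pair $(P,Q)$ that the argument of \cite{FV} reaches. That
argument starts from $([d],[d+1,n])$ and repeatedly replaces an index $u$ by a neighbour
$v=u\pm1$ in each set that contains $u$ but not $v$. Such a step leaves $P\setminus Q$
and $Q\setminus P$ alone, or moves one of their elements to an adjacent position lying
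in neither, or deletes one element from each. In every case the relation
$P\setminus Q<Q\setminus P$ survives.
\end{remark}

\section{Preliminaries: bidiagonal factorization}\label{S3}

Let $\E_{uv}$ be the $n\times n$ matrix whose only nonzero entry is a $1$ in position
$(u,v)$. By a \emph{generator} we mean either a diagonal matrix with positive diagonal
entries, or a matrix $\I+w\E_{uv}$ with $w\ge0$ and $|u-v|=1$.

\begin{theorem}[Whitney \cite{W}, Loewner \cite{Lo}; see also \cite{FJ,FZ,Pi}]\label{LW}
\leavevmode
\begin{itemize}
\item[(a)] Every nonsingular TN matrix is a finite product of generators.
\item[(b)] Every TN matrix is a limit of TP matrices.
\end{itemize}
\end{theorem}

The left sides in Theorems~\ref{A}--\ref{C} are polynomials in the entries of $A$. By
part (b), we may therefore assume in their proofs that $A$ is TP.

\section{A product rule preserving nonnegativity}\label{S4}

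Fix $l\in[n]$. Let $\pi_k:=1$ for $k\le l$ and $\pi_k:=0$ for $k>l$, and put
\[
\Pi:=\diag(\pi_1,\dots,\pi_n),\qquad
\Theta:=\diag\big((-1)^{l+1},\dots,(-1)^{l+n}\big).
\]
For a nonsingular $n\times n$ matrix $A$, define
\[
\Phi(A):=(A\Pi A^{-1}-\Pi)\,\Theta .
\]
Since $AB\Pi B^{-1}A^{-1}-\Pi=(A\Pi A^{-1}-\Pi)+A(B\Pi B^{-1}-\Pi)A^{-1}$ and
$\Theta^2=\I$, we have the product rule
\begin{equation}\label{rule}
\Phi(AB)=\Phi(A)+A\,\Phi(B)\,(\Theta A^{-1}\Theta).
\end{equation}

\begin{ulemma}\label{D}
If $A$ is nonsingular and TN, then $\Phi(A)\ge0$.
\end{ulemma}

\begin{proof}
Let $F$ be a generator. If $F$ is diagonal, then $\Theta F^{-1}\Theta=F^{-1}$ and
$\Phi(F)=0$. If $F=\I+w\E_{uv}$, then $F^{-1}=\I-w\E_{uv}$. As $u+v$ is odd, this gives
$\Theta F^{-1}\Theta=F$. Moreover
\begin{equation}\label{gen}
\Phi(F)=(F\Pi-\Pi F)F^{-1}\Theta=(-1)^{l+v}(\pi_v-\pi_u)\,w\E_{uv}
=\begin{cases} w\E_{uv}&\text{if }\{u,v\}=\{l,l+1\},\\ 0&\text{otherwise.}\end{cases}
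\end{equation}
Thus $F$, $\Theta F^{-1}\Theta$ and $\Phi(F)$ are all $\ge0$. By \eqref{rule},
$\Phi(B)\ge0$ implies $\Phi(FB)\ge0$. Since $\Phi(\I)=0$, the lemma follows from
Theorem~\ref{LW}(a).
\end{proof}

\section{Fluctuating inequalities: proofs}\label{S5}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $A$ be TP. By Cramer's rule, $(A^{-1})_{kj}=(-1)^{j+k}\det A_{jk}/\det A$. Hence
\begin{equation}\label{entry}
(\det A)\,\Phi(A)_{ij}
=(-1)^{j+l}\Big(\sum_{k=1}^{l}(-1)^{j+k}a_{ik}\det A_{jk}-\delta_{ij}\pi_i\det A\Big).
\end{equation}
This is nonnegative by Lemma~\ref{D}. For $i=j$ it is the expression in (1), because
$\pi_i=\sum_{k\le l}\delta_{ik}$. For $i\ne j$ it is the expression in (2).
\end{proof}

The main theorem is now proved. The other inequalities are Theorem~\ref{A}(1) written
in a different basis, and this is easiest to see with maximal minors.

Let $X$ be a matrix with $r$ rows whose columns are labelled by increasing integers.
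For an $r$-element set $Y$ of labels, let $\Delta_Y=\Delta_Y(X)$ be the minor on the
columns $Y$. We write $Y+y$ and $Y-y$ for adding and removing an element. For an
$m\times m$ matrix $C$, let $\widehat C$ be the $m\times 2m$ matrix with column labels
$-m,\dots,-1,1,\dots,m$ in which column $k$ is the $k$th column of $C$, and column $-k$
is $(-1)^{k+1}$ times the $k$th unit vector. Then
\begin{equation}\label{dict}
\Delta_{(-R^{\cm})\cup S}(\widehat C)=\det C(R|S)
\qquad\text{for }R,S\subseteq[m],\ |R|=|S|.
\end{equation}
To check this, expand repeatedly along the first column. The columns $-k$ are met in
decreasing order of $k$, so each has its nonzero entry in the $k$th remaining row, and
its sign cancels the cofactor sign. In particular, $C$ is TP if and only if all maximal
minors of $\widehat C$ are positive.

The next lemma is due to Soskin--Vishwakarma \cite{SV}, who prove it with
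Temperley--Lieb immanants. The devices we use to reduce it to Theorem~\ref{A} are
known: see \cite{Po} for \eqref{dict} and the cyclic shift, and \cite{V} for the removal
of common indices.

\begin{ulemma}\label{E}
Suppose all maximal minors of $X$ are positive. Let $I,J$ be $r$-element sets of
labels with $I\setminus J=\{i_1,\dots,i_m\}$ and $J\setminus I=\{j_1,\dots,j_m\}$,
where the list $i_m,\dots,i_1,j_1,\dots,j_m$ is a cyclic shift of an increasing list.
Then for all $a,l\in[m]$,
\[
\sum_{k=1}^{l}(-1)^{l+k}\,\Delta_{I-i_a+j_k}\,\Delta_{J-j_k+i_a}\ \ge\
\begin{cases}0&\text{if }l<a,\\ (-1)^{l+a}\Delta_I\Delta_J&\text{if }l\ge a,\end{cases}
\]
with equality when $l=m$.
\end{ulemma}

\begin{proof}
Put $H:=I\cap J$ and discard the columns outside $I\cup J$. We rearrange the remaining
columns, letting them keep their labels and computing minors in their current order.
Neither of the following moves changes any $\Delta_Y$ with $Y\supseteq H$:
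\begin{itemize}
\item[(i)] move the first column to the end and multiply it by $(-1)^{r-1}$;
\item[(ii)] interchange a column of $H$ with its left neighbour and negate that
neighbour.
\end{itemize}
By these moves, bring the columns into the order $H,i_m,\dots,i_1,j_1,\dots,j_m$. The
first $r$ columns are now independent, so left multiplication by a nonsingular matrix
puts $X$ in the form
\[
\begin{pmatrix}\I_{r-m}&*\\ 0&\widehat C\end{pmatrix}
\]
for some $m\times m$ matrix $C$. This multiplies all maximal minors by one constant.
The minor on $I$ has become $1$, so the constant is $1/\Delta_I$. By \eqref{dict},
\[
\det C(R|S)=\Delta_{H\cup\{i_s:\,s\notin R\}\cup\{j_s:\,s\in S\}}\big/\Delta_I .
\]
Hence $C$ is TP, and
\[
c_{ak}=\frac{\Delta_{I-i_a+j_k}}{\Delta_I},\qquad
\det C_{ak}=\frac{\Delta_{J-j_k+i_a}}{\Delta_I},\qquad
\det C=\frac{\Delta_J}{\Delta_I}.
\]
The claimed inequality is Theorem~\ref{A}(1) for row $a$ of $C$, multiplied by
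$\Delta_I^2$. Equality for $l=m$ is the Laplace expansion of $\det C$.
\end{proof}

\begin{ucor}\label{F}
Suppose all maximal minors of $X$ are positive. Let $K,L$ be sets of labels with
$|K|=r-1$ and $|L|=r+1$. Suppose that some cyclic shift of the increasing list of
$(K\setminus L)\cup(L\setminus K)$ begins with the elements of $K\setminus L$ and
continues with the elements $y_1,\dots,y_{m+1}$ of $L\setminus K$. Then for every
$l\in[m+1]$,
\[
\sum_{k=1}^{l}(-1)^{l+k}\,\Delta_{K+y_k}\,\Delta_{L-y_k}\ \ge\ 0 .
\]
\end{ucor}

\begin{proof}
Apply Lemma~\ref{E} with $I=K+y_{m+1}$, $J=L-y_{m+1}$, $i_m=y_{m+1}$, $j_k=y_k$ and
$a=m$. The sum is then nonnegative for $l<m$, and it equals $\Delta_I\Delta_J>0$ for
$l=m$. Since $\Delta_I\Delta_J$ is also the product with index $k=m+1$, the sum is
zero for $l=m+1$.
\end{proof}

In the last two proofs, $A$ is TP and $X=\widehat A$.

\begin{proof}[Proof of Theorem~\ref{B}]
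Take $K=(-S^{\cm})\cup T$ and $L=\{-p\}\cup[n]$. Then $K\setminus L$ consists of
negative integers, and $L\setminus K=T^{\cm}$ because $-p\in K$. So Corollary~\ref{F}
applies with $y_k=v_k$. By \eqref{dict}, $\Delta_{K+v_k}=\det A(S|T\cup\{v_k\})$ and
$\Delta_{L-v_k}=\det A_{p,v_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $K=(-Q^{\cm})\cup[n-d-1]$ and $L=(-P^{\cm})\cup[n-d,n]$. By hypothesis, the blocks
\[
-(Q\setminus P),\qquad -(P\setminus Q),\qquad [n-d-1],\qquad [n-d,n]
\]
are in increasing order. The middle two form $K\setminus L$ and the outer two form
$L\setminus K$. Shifting the first block to the end, we see that Corollary~\ref{F}
applies with $y_{k+1}=n-d+k$ for $k\in[0,d]$. By \eqref{dict},
$\Delta_{K+y_{k+1}}=\det A(Q|J_{dk}^{\cm})$ and $\Delta_{L-y_{k+1}}=\det A(P|J_{dk})$.
The partial sum with $l+1$ terms is therefore \eqref{C-ineq}.
\end{proof}

\begin{remark}[Nonnegative maximal minors]
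Lemma~\ref{E} remains true if the maximal minors of $X$ are only nonnegative, which is
the form in \cite{SV}. If they all vanish, there is nothing to prove. Otherwise, by the
Cauchy--Binet formula, $XG$ has positive maximal minors for every square TP matrix $G$,
and Theorem~\ref{LW}(b) lets $G$ tend to $\I$. The converse statement of \cite{SV}, for
pairs that are not weakly separated, is not reproved here.
\end{remark}

\section{Inferences and a question}\label{S6}

The product rule also gives the value of the expressions in Theorem~\ref{A}. Write
$A=F_1\cdots F_N$ as a product of generators and put $G_s:=F_1\cdots F_{s-1}$.
Iterating \eqref{rule} yields
\[
\Phi(A)=\sum_{s=1}^{N}G_s\,\Phi(F_s)\,(\Theta G_s^{-1}\Theta).
\]
By \eqref{gen}, only the factors $\I+w\E_{l,l+1}$ and $\I+w\E_{l+1,l}$ contribute, and
each contributes a nonnegative matrix of rank at most one.

Next, the inequalities of Theorem~\ref{A} are strict when $A$ is TP and $l<n$. Indeed,
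$G:=A(\I+w\E_{l+1,l})^{-1}$ is still TP for small $w>0$. So \eqref{rule}, \eqref{gen}
and Lemma~\ref{D} give
\[
\Phi(A)_{ij}\ \ge\ w\,g_{i,l+1}\,\frac{\det G_{jl}}{\det G}\ >\ 0 .
\]

Every sum considered here exchanges a single column between two minors. Fallat and
Vishwakarma ask for a refinement of the whole generalized Laplace expansion, which
suggests the following.

\begin{question}
Is there an analogue of $\Phi$ on higher exterior powers whose product rule has no
minus signs and whose entries are partial sums of generalized Laplace expansions?
\end{question}

\end{document}
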